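# Steiner Tree is APX-hard in Every Norm, in Optimal Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

The Continuous Steiner Tree problem (CST) asks for a shortest tree connecting $n$ given points of a normed space, with extra vertices allowed anywhere. In the discrete version (DST), the extra vertices must come from a given list.

Fleischmann, Gavva, and Karthik [TheoretiCS'25] proved APX-hardness of DST in all $\ell_p$-metrics and of CST in the $\ell_\infty$-metric. CST is also APX-hard for $p=1$ (Trevisan) and for $p=2$ (Bartlmae). None of these reductions goes below logarithmic dimension.

We prove that CST and DST are NP-hard to approximate within $1+\varepsilon_0$ in **every** norm, already in **$O(\log n/\log\log n)$ dimensions**, where $\varepsilon_0>0$ is an absolute constant. This settles the APX-hardness of CST for all $p\in[1,\infty]$. The dimension is optimal in every norm unless NP has randomized subexponential algorithms.

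The proof has two new ingredients: a four-terminal gadget that exists in every normed plane, and a PCP whose constraints are local in a Hamming graph with $(\log n)^{\Omega(1)}$ coordinates.

## 1 Introduction

A Steiner tree connects prescribed points, the *terminals*, and may branch at additional *Steiner points*. In CST the Steiner points are unrestricted. In DST they are chosen from a set of *facilities* supplied with the input. In general metrics DST is NP-hard to approximate within $96/95$ [CC08], whereas Euclidean CST has a polynomial-time approximation scheme (PTAS) in each fixed dimension [Aro98]. This paper determines for which norms, and from which dimension on, the problems are APX-hard.

**The Norm.** Trevisan [Tre00] proved that CST is APX-hard in the $\ell_1$-metric. Fleischmann, Gavva, and Karthik [FGK25] did so for the $\ell_\infty$-metric, by a reduction from graph coloring. They also showed that DST is APX-hard in every $\ell_p$-metric. Bartlmae [Bar26] recently settled the long-standing case of Euclidean CST.

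Hardness of CST does not transfer along isometric embeddings, because a larger space offers new Steiner points. To our knowledge, the following was open for every $p\notin\{1,2,\infty\}$, even with no bound on the dimension.

**Question 1.** Is CST APX-hard in every $\ell_p$-metric? Is it APX-hard in every norm?

**The Dimension.** The results of [FGK25] for DST and of [Bar26] for CST hold in $O(\log n)$ dimensions. Arora's scheme takes time $2^{n^{o(1)}}$ in $o(\log n/\log\log n)$ dimensions. There is a corresponding gap for polynomial time. Bartlmae rules out a Euclidean PTAS in $O(\log\log n)$ dimensions unless $\mathsf{NP}\subseteq\mathsf{SUBEXP}$, and observes that Arora's scheme is polynomial up to dimension $\log\log n/\log\log\log n$.

**Question 2.** In which dimension does the Steiner tree problem become APX-hard?

### 1.1 Our results

A *family of norms* is a sequence of spaces $X_d=(\mathbb R^d,\|\cdot\|)$ whose norms the reduction can evaluate (see Section 2). We assume no symmetry, smoothness, or strict convexity. Our main theorem answers both questions.

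**Theorem 1.1.** *There is an absolute constant $\varepsilon_0>0$ with the following property. For every family of norms, CST and DST on $n$ terminals in $X_d$ are NP-hard to approximate within a factor of $1+\varepsilon_0$, even when $d=O(\log n/\log\log n)$. In particular, this holds in the $\ell_p$-metric for every $p\in[1,\infty]$.*

The reduction is deterministic. The constant $\varepsilon_0$ is very small, and we make no claim of improving the explicit factors known for particular metrics. The dimension bound is optimal, by a known algorithm for doubling metrics.

**Proposition 1.2** (consequence of [CHJ18]). *For every family of norms and every fixed $\varepsilon>0$, CST and DST in dimension $o(\log n/\log\log n)$ have randomized $(1+\varepsilon)$-approximation algorithms running in time $2^{n^{o(1)}}$.*

Padding also closes the gap for polynomial time in the Euclidean case. Here $\mathsf{SUBEXP}=\bigcap_{\delta>0}\mathsf{DTIME}(2^{N^\delta})$.

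**Corollary 1.3.** *Fix a family of norms. Suppose that, for every constant $C$, CST (or DST) has a PTAS in dimension at most $C\log\log n/\log\log\log n$. Then $\mathsf{NP}\subseteq\mathsf{SUBEXP}$. The same holds with both the PTAS and $\mathsf{SUBEXP}$ randomized.*

### 1.2 Our Techniques

**Prior Work: Cables.** We follow the framework of Bartlmae [Bar26]. The use of closely spaced terminals goes back to Garey, Graham, and Johnson [GGJ77]. Given a system of triples, each element is represented by a *cable*, a connected union of segments covered densely by terminals. One more cable serves as a root. For each triple, its three cables and the root approach one another in a gadget where joining all four is the cheapest way, per merge, to connect cables. In [Bar26] the gadget is a Euclidean square. A constant gap follows if the cables can be kept apart elsewhere and have linear total length. Section 6 adapts this analysis to arbitrary norms.

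**A Gadget for Every Norm.** We construct a parallelogram gadget in every normed plane from a hexagon inscribed in the dual unit circle. Certifying Steiner trees by balanced functionals is classical (see, e.g., [LM94]). The new point is to choose the hexagon so that the gadget has a strict advantage. We then view the plane as a *quotient* of $X_d$. Trees lift from a quotient with the same length, and projecting never lengthens them, so the extra dimensions cannot spoil the gadget.

**Below Logarithmic Dimension.** When $d=o(\log n)$, a ball of constant radius holds only $n^{o(1)}$ separated points. Hence an expander has no Euclidean drawing with short edges and separated vertices, and an arbitrary hard instance will not do. We construct hard instances that are local in the Hamming graph on $\mathbb F_q^{2r}$, with $r=(\log n)^{\Omega(1)}$.

We embed this graph by adding one random vector per coordinate. Neighbors stay close, while distant words end up $r^{\Omega(1)}$ apart. Each dimension therefore carries $\Omega(\log r)$ bits, as in coin weighing [ER63]. This saves the factor $\log\log n$.

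**A Local PCP.** The difficulty is to keep a constant gap, since a cheating prover can ignore a direction of the Hamming graph at a cost of $O(1/r)$. We put a copy of an algebraic proof on every $r$-dimensional face. If $3/4$ of the tests pass, then in some face a $2^{-O(r)}$ fraction of the points pass in all $r$ directions. We show that this small agreement suffices for decoding.

The decoding uses the almost-transitivity idea of Raz and Safra [RS97], which Chiesa, Manohar, and Shinkar [CMS20] brought to axis-parallel hyperplanes. We apply it recursively to tensor products, in the spirit of [BS06].

### 1.3 Organization of the Paper

Section 2 fixes conventions. Section 3 constructs the gadget, and Section 4 constructs the local set systems. Section 5 draws them in $X_d$. Section 6 proves Theorem 1.1, and Section 7 proves Proposition 1.2 and Corollary 1.3.

## 2 Preliminaries

**Steiner trees.** The length of a tree is the sum of the norms of its edges. For points or sets $A_1,\dots,A_k$, let $\operatorname{st}(A_1,\dots,A_k)$ be the least length of a tree meeting all of them. A DST instance has $\operatorname{poly}(n)$ facilities.

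**Families of norms.** We require $d^{-a}\|x\|_\infty\le\|x\|\le d^{a}\|x\|_\infty$ on $X_d$ for some constant $a$. By John's theorem, this is only a choice of coordinates. We also require that the norm can be evaluated to any given precision in polynomial time, or by an oracle. For $\ell_p$ this just means access to the digits of $p$.

Let $B$ be the unit ball. Fix a grid $\Lambda=\zeta\mathbb Z^d$, where $1/\zeta=\operatorname{poly}(d)$ is an integer and all vectors in $[-\zeta,\zeta]^d$ have norm at most $1/(2d)$. A ball of radius $\operatorname{poly}(d)$ contains $d^{O(d)}$ grid points. Our reduction has $d\log d=O(\log N)$ for input size $N$, so these points can be enumerated.

Let $B'$ be the symmetric convex hull of the grid points whose norm, evaluated within $1/d$, is at most $1$. Then
$$(1-3/d)B\subseteq B'\subseteq(1+1/d)B.$$
In the reduction we replace $B$ by $B'$. This changes all lengths by a factor $1+o(1)$, and vectors in $[-\zeta,\zeta]^d$ still have norm at most $1/d$. Norms, distances to segments and affine subspaces, and $\operatorname{st}$ of at most four segments can now be computed exactly, each by a constant number of linear programs of polynomial size.

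**Set systems.** A *packing* in a set system $(U,\mathcal S)$ is a subfamily of pairwise disjoint sets. An *exact cover* is a packing that covers $U$.

**Tools.** We use three known results.

**Fact 2.1** (assignment testers [BGHSV06, Din07]). *For every $\xi>0$ there are $\xi'>0$ and a polynomial-time algorithm that turns a Boolean circuit into a 3CNF on the circuit's inputs and auxiliary variables, with two properties. Every accepted input extends to a satisfying assignment. If an input has relative distance at least $\xi$ from all accepted inputs, each of its extensions violates at least a $\xi'$ fraction of the clauses.*

**Fact 2.2** (degree reduction [PY91]). *Replace each variable of a 3CNF by one copy per occurrence, and impose equalities between its copies along a suitable constant-degree expander. Satisfiability is preserved, and the least fraction of violated constraints decreases by at most a constant factor.*

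**Fact 2.3** ([Bec75]; see also [BC15]). *If $m\ge2$ independent random vectors in $\mathbb R^d$ have densities at most $M$, then their sum has density at most $(e/m)^{d/2}M$.*

Indeed, for $p=m/(m-1)$, the sharp Young inequality gives
$$\|f_1*\dots*f_m\|_\infty\le(p^{m-1}/m)^{d/2}\prod_i\|f_i\|_p,$$
and $\|f_i\|_p\le M^{1/m}$.

## 3 A Gadget in Every Normed Space

**Theorem 3.1.** *There are absolute constants $\gamma\in(0,1/4]$ and $C_0$ such that, for every $L\ge1$, every normed space of dimension at least $2$ contains segments $J_i=[x_i,p_i]\subseteq C_0LB$, $i=1,\dots,4$, with the following properties.*

- **(G1)** $\theta:=\operatorname{st}(J_1,J_2,J_3,J_4)\le3$.
- **(G2)** *For $k\in\{2,3\}$, every tree meeting $k$ of the segments has length at least $(1+\gamma)(k-1)$.*
- **(G3)** $\operatorname{dist}(p_i,J_j)\ge L$ *whenever $i\ne j$.*

*In $X_d$ with $d$ large, the endpoints can be taken in $\Lambda$.*

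We call the $J_i$ *needles* and the $p_i$ *ports*. The reduction finds them by exhaustive search over the grid. We begin in the plane.

**Lemma 3.2.** *Every normed plane contains points $x_1,\dots,x_4$ and vectors $v_1,\dots,v_4$ such that $\operatorname{st}(x_1,\dots,x_4)\le3$ and the following holds for some $\kappa>0$. For all $y_i=x_i+t_iv_i$ with $t_i\ge0$, and all distinct $i,j,k$,*
$$\|y_i-y_j\|\ge1+\kappa+t_i+t_j,\qquad \operatorname{st}(y_i,y_j,y_k)\ge2(1+\kappa).$$

*Proof.* **Choosing a hexagon.** Let $\Sigma$ be the unit circle of the dual norm. A *hexagon* is a sequence $(\varphi_i)_{i\in\mathbb Z_6}$ in $\Sigma$ with $\varphi_{i-1}+\varphi_{i+1}=\varphi_i$, and hence $\varphi_{i+3}=-\varphi_i$. Every $\varphi_0\in\Sigma$ extends to a hexagon, since by continuity some $\varphi_1\in\Sigma$ is at dual distance $1$ from it. Call a side $[\varphi_i,\varphi_{i+1}]$ *flat* if it lies in $\Sigma$. Note that a side is flat if both its ends take the value $1$ on one vector of norm at most $1$.

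We claim that some hexagon has at most one flat pair of opposite sides. This is clear if $\Sigma$ contains no segment. Otherwise, take a maximal segment $I\subset\Sigma$, and choose $\varphi_0$ in its relative interior at distance different from $1$ from both ends.

Suppose two pairs are flat. Then both sides at $\varphi_j$ are flat for some $j\in\{-1,0,1\}$. These sides are not parallel, so $\varphi_j$ is not interior to any segment of $\Sigma$. Thus $j\ne0$. The flat side $[\varphi_0,\varphi_j]$ lies in $I$, so $\varphi_j$ is an end of $I$ at distance $1$ from $\varphi_0$. This contradiction proves the claim.

**Choosing a side.** Fix such a hexagon, and unit vectors $u_i$ with $\varphi_i(u_i)=1$. The numbers $\varphi_{i-1}(u_i)$ and $\varphi_{i+1}(u_i)$ sum to $1$ and are at most $1$, so both lie in $[0,1]$.

Some vertex $\varphi_j$ has two non-flat sides. Choose $[\varphi_j,\varphi_{j+1}]$ if $\varphi_{j-1}(u_j)\le1/2$, and $[\varphi_{j-1},\varphi_j]$ otherwise. Shift indices so that the chosen side is $[\varphi_1,\varphi_2]$, and put
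$$\mu=\varphi_0(u_1)=1-\varphi_2(u_1),\qquad \nu=-\varphi_0(u_2)=1-\varphi_1(u_2).$$
By our choice, $\min(\mu,\nu)\le1/2$. Since the side is not flat, $\mu,\nu\in(0,1]$.

**The tree.** Define
$$w=\frac1{1/\mu+1/\nu-1}\le\frac12,\qquad \alpha=\frac w\mu,\qquad\beta=\frac w\nu,\qquad b=\alpha u_1+\beta u_2.$$
Then $\alpha+\beta=1+w$, $\varphi_0(b)=0$, and $\varphi_1(b)=\varphi_2(b)=1$. Since the side is not flat, $\|b\|=1+\delta$ with $\delta>0$. Let $m=1+\delta-2w>0$ and $a=\alpha u_1+mu_0-\beta u_2$, so that $\varphi_0(a)=1+\delta$. Take
$$x_1=b,\qquad x_2=0,\qquad x_3=a,\qquad x_4=a+b.$$
Join $x_1,x_2$ to $s=\alpha u_1$, join $x_3,x_4$ to $s'=s+mu_0$, and join $s$ to $s'$. This tree has length $2\alpha+2\beta+m=3+\delta$.

**Lower bounds.** A shortest tree on at most three points is a possibly degenerate star. Hence, if two or three functionals $f_i$ of norm $1$ sum to zero, every tree on the corresponding points $y_i$ has length at least $\sum_i f_i(y_i)$. Let $\psi\in\Sigma$ satisfy $\psi(b)=\|b\|$. In the table, $i\in\{1,2\}$ and $j\in\{3,4\}$.

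| Indices | Functionals, in order | Value at the points $x$ |
|---|---|---|
| $(1,2)$ or $(4,3)$ | $\psi,\ -\psi$ | $1+\delta$ |
| $(i,j)$ | $-\varphi_0,\ \varphi_0$ | $1+\delta$ |
| $(1,2,j)$ | $\varphi_2,\ -\varphi_1,\ \varphi_0$ | $2+\delta$ |
| $(i,3,4)$ | $-\varphi_0,\ -\varphi_2,\ \varphi_1$ | $2+\delta$ |

Set $v_1=b-\eta a$, $v_2=-b-\eta a$, $v_3=-b+\eta a$, and $v_4=b+\eta a$. For small $\eta>0$, each functional that the table assigns to an index $k$ is strictly positive on $v_k$. Now divide the $x_k$ by $1+\delta/3$ and multiply the $v_k$ by a large constant. The lemma follows with $1+\kappa=(1+\delta/2)/(1+\delta/3)$. ∎

*Proof of Theorem 3.1.* We first make Lemma 3.2 uniform. Up to isometry, every normed plane is $\mathbb R^2$ with a norm between $\ell_\infty$ and $\ell_1$, and these norms form a compact set. A configuration for one norm works, with $\kappa/2$, for all sufficiently close norms after we shrink the $x_i$ slightly and double the $v_i$. A finite subcover gives an absolute $\kappa\in(0,1]$ and an absolute bound on all $\|x_i\|$ and $\|v_i\|$.

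Now apply the lemma in a two-dimensional quotient of the given space. Every vector of the quotient has a lift of the same norm. Lift $x_1$ and the $v_i$ in this way, and then lift the tree edge by edge, starting at $x_1$. The lifted points $x_i$ have a tree of length at most $3$. The lower bounds persist because the quotient map does not increase norms.

Put $p_i=x_i+2Lv_i$ and scale the configuration by $1-\kappa/4$. Moving each endpoint by at most $\kappa/8$ changes $\operatorname{st}$ of $k$ needles by at most $k\kappa/8$. After any such move, (G1)–(G3) hold with $\gamma=\kappa/4$. This permits rounding to $\Lambda$ once $1/d\le\kappa/8$. ∎

## 4 Exact Cover on a Hamming Graph

We reduce from 3-colorability of a graph $G$ on $N$ vertices, with $N$ large. Set
$$r=2\lceil(\log N)^{1/15}\rceil,\qquad h=\lceil N^{2/r}\rceil.$$
Let $q\in[h^2,2h^2]$ be prime, and let $\mathbb F=\mathbb F_q$. Then $q^r=N^{\Theta(1)}$ and
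$$\tau:=6hr/q=2^{-\Omega(r^{14})}.$$

The *objects* of a constraint system are its variables and constraints. Those of a set system are its elements and sets. We call such a system *local* if every object has a *home* in $\mathbb F^{2r}$ such that:

- each point is the home of at most $q^{O(1)}$ objects;
- incident objects have homes at Hamming distance $O(1)$.

All implied constants in this section are absolute.

**Theorem 4.1.** *There are a constant $\delta_0>0$ and a polynomial-time algorithm that maps $G$ to a local system of triples $(U,\mathcal S)$, with $|U|\ge q^{2r}$ and $|\mathcal S|=O(|U|)$, such that:*

- **Completeness:** *If $G$ is 3-colorable, there is an exact cover.*
- **Soundness:** *Otherwise, every packing misses at least $\delta_0|U|$ elements.*

### 4.1 Arithmetization

We use the standard arithmetization of [BFLS91, BS08]. Identify the vertices of $G$ with points of $H^{r/2}$, where $H\subset\mathbb F$ has size $h$. Write $z=(x,y)\in\mathbb F^{r/2}\times\mathbb F^{r/2}$. Let $\mathrm{Adj}(z)$ be the polynomial of individual degrees below $h$ that equals the adjacency indicator on $H^r$. Let $Z(t)=\prod_{a\in H}(t-a)$.

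A *proof* is a tuple $g=(A,A',(D_i)_{i\le r/2},(Q_j,Q'_j)_{j\le r})$ of $k=2+5r/2$ polynomials in $z$. Here $A$ depends only on $x$ and $A'$ only on $y$, and both have individual degrees below $h$. The others have individual degrees at most $5h$. Consider the equations
$$\begin{aligned}
A-A'&=\textstyle\sum_i(x_i-y_i)D_i,\\
A(A-1)(A-2)&=\textstyle\sum_jZ(z_j)Q_j,\\
\mathrm{Adj}\cdot\big((A-A')^2-1\big)\big((A-A')^2-4\big)&=\textstyle\sum_jZ(z_j)Q'_j.
\end{aligned}$$
A vector in $\mathbb F^k$ is *valid at $z$* if substituting it for $g(z)$ satisfies these equations at $z$.

**Lemma 4.2.** *If $G$ is 3-colorable, some proof is valid everywhere. If some proof is valid at more than a $\tau$ fraction of $\mathbb F^r$, then $G$ is 3-colorable.*

*Proof.* Let $A(x)$ interpolate a proper coloring $H^{r/2}\to\{0,1,2\}$, and let $A'=A(y)$. The other polynomials come from successive division by the $x_i-y_i$ and by the $Z(z_j)$.

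Conversely, the equations have total degree at most $6hr$, so by the Schwartz–Zippel lemma they hold identically. The first shows that $A$ and $A'$ are the same function of their arguments. The second shows that this function maps $H^{r/2}$ to $\{0,1,2\}$. The third shows that it differs on adjacent vertices. ∎

For $T\subseteq[r]$, a *$T$-face* is obtained by fixing the coordinates outside $T$. Let $\mathcal C_T$ be the space of $k$-tuples of polynomials in $(z_i)_{i\in T}$ that obey the individual degree bounds of a proof, where an absent variable has bound $0$. Restricting a proof to a $T$-face gives a member of $\mathcal C_T$. Each component of $\mathcal C_T$ is a tensor product of univariate spaces. Distinct members of $\mathcal C_T$ agree on at most a $\tau$ fraction of $\mathbb F^T$.

### 4.2 Decoding from Small Agreement

Let $T=T_1\sqcup T_2\sqcup T_3$ with nonempty parts, and let $\Omega_i=\mathbb F^{T_i}$. In $\Omega_1\times\Omega_2\times\Omega_3$, a *slice* fixes one of the three coordinates and a *fiber* fixes two.

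**Lemma 4.3.** *Let $W\subseteq\Omega_1\times\Omega_2\times\Omega_3$ have density at least $8\sigma$, where $\tau\le\sigma^3/12$, and let $f:W\to\mathbb F^k$. Suppose that, for each $i$ and each slice fixing the $i$th coordinate, $f$ agrees with some member of $\mathcal C_{T\setminus T_i}$ at all points of $W$ in the slice. Then $f$ agrees with a member of $\mathcal C_T$ on a set of density at least $\sigma^3/2$.*

*Proof.* Denote the slice polynomials by $g_a,g_b,g_c$, for $a\in\Omega_1$, $b\in\Omega_2$, $c\in\Omega_3$. Form a tripartite graph in which two slices are adjacent if their polynomials agree on their whole common fiber.

If $a\not\sim b$, then $g_a$ and $g_b$ agree at $(a,b,c)$ for at most a $\tau$ fraction of all $c$. This bounds both the density of $W$ in that fiber and the density of common neighbors of $a$ and $b$. The same holds for the other pairs of parts.

Call $a$ *bad* if more than a $\sigma^2/6$ fraction of all pairs $(b,c)$ satisfy $a\sim b$, $a\sim c$, and $b\not\sim c$. Define bad $b$ likewise. By Markov's inequality, at most a $6\tau/\sigma^2\le\sigma/2$ fraction of each of these two parts is bad.

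Delete from $W$ all points that are not triangles, and all points with a bad $a$ or $b$. This removes density at most $3\tau+\sigma\le2\sigma$. Then repeatedly empty any fiber in which the remaining set has positive density below $\sigma$. This removes at most $3\sigma$ more. So some point $(a_0,b_0,c_0)$ survives. Let $V_i\subseteq\Omega_i$ index the survivors in the three fibers through it. Each $V_i$ has density at least $\sigma$.

All vertices of $V_1\cup V_3$ are adjacent to $b_0$, which is not bad. Hence the vertices of $V_1$ that miss more than a third of $V_3$ have density at most $(\sigma^2/6)/(\sigma/3)=\sigma/2$. Let $V_1'$ be the rest of $V_1$. Define $V_2'\subseteq V_2$ in the same way, using $a_0$. Both sets have density at least $\sigma/2$. Any $a\in V_1'$ and $b\in V_2'$ have common neighbors of density at least $\sigma/3>\tau$. Therefore $a\sim b$.

We now interpolate, one component at a time. Write that component's space as $\mathcal D_1\otimes\mathcal D_2\otimes\mathcal D_3$. For $i=1,2$, evaluation on $V_i'$ is injective on $\mathcal D_i$, since $\sigma/2>\tau$. Choose $V\subseteq V_1'$ such that evaluation $\mathcal D_1\to\mathbb F^V$ is bijective. Let $g$ be the member of the tensor product with $g(a,\cdot,\cdot)=g_a$ for all $a\in V$.

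For $b\in V_2'$, the polynomials $g(\cdot,b,\cdot)$ and $g_b$ agree on $V\times\Omega_3$, so they are equal. For $a\in V_1'$, the polynomials $g(a,\cdot,\cdot)$ and $g_a$ then agree on $V_2'\times\Omega_3$, so they too are equal.

Each slice $a\in V_1'$ contains a survivor, and hence survivors of density at least $\sigma^2$. The tuple $g$ agrees with $f$ on all of them. ∎

**Lemma 4.4.** *Let $W\subseteq\mathbb F^r$ have density at least $4^{-r}/2$, and let $f:W\to\mathbb F^k$. Suppose that, for each pair $\{i,j\}$, every line in direction $i$ or $j$ has a label in $\mathcal C_{\{i,j\}}$. Suppose also that at each $z\in W$ the two lines through $z$ have the same $\{i,j\}$-label, and that this label takes the value $f(z)$ at $z$. Then $f$ agrees with some proof on a set of density $2^{-O(r^{13})}$.*

*Proof.* Let $\delta=8^{-r}/4$. We process all $T\subseteq[r]$ with $|T|\ge2$ in order of size. For each $T$ we delete density at most $\delta$ from $W$, and give every $T$-face a list of members of $\mathcal C_T$. The list will *cover* each remaining $z\in W$ in the face, meaning that some listed $g$ has $g(z)=f(z)$. In total we delete density at most $2^r\delta=4^{-r}/4$.

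First let $T=\{i,j\}$ and fix a face. Let $\rho_g$ and $\rho'_g$ be the fractions of its lines in directions $i$ and $j$ that have label $g$. List the at most $1/\delta$ labels with $\rho_g\ge\delta$. The uncovered points have density at most $\sum_{g:\rho_g<\delta}\rho_g\rho'_g\le\delta$.

Now let $|T|\ge3$. Split $T$ into three parts as evenly as possible, so that $2\le|T\setminus T_i|\le4|T|/5$. Let $M\ge1/\delta$ bound the list sizes for these three sets, and fix a $T$-face. Suppose its uncovered points have density at least $\delta$.

Choose an independent random member of each slice's list. Each uncovered point agrees with all three of its slices with probability at least $M^{-3}$. So for some choice, the uncovered points that do so have density at least $M^{-4}$. Lemma 4.3 with $\sigma=M^{-4}/8$ gives a member of $\mathcal C_T$ that covers new points of density at least $M^{-12}/1024\ge M^{-13}$. Add it to the list and repeat. The final list has size at most $M^{13}$.

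The recursion has depth at most $\log_{5/4}r$, and $13^{\log_{5/4}r}\le r^{12}$. So we can always take $M\le\delta^{-r^{12}}=2^{O(r^{13})}$, and the same bound holds for the last list. Since $\tau=2^{-\Omega(r^{14})}$, each use of Lemma 4.3 is justified. Finally, the list for $T=[r]$ covers density at least $4^{-r}/4$, so one of its members is the required proof. ∎

### 4.3 A Two-Query System with Constant Gap

For each $r$-element set $I\subset[2r]$, identify $I$ with $[r]$ in increasing order. Every $I$-face of $\mathbb F^{2r}$ thus becomes a copy of $\mathbb F^r$. We define a constraint system $\Psi$ whose variables are the points and the axis-parallel lines of $\mathbb F^{2r}$.

- A line in direction $i$ is assigned a member of $\mathcal C_{\{i,j\}}$ for each $I\ni i$ and each $j\in I\setminus\{i\}$.
- A point $z$ is assigned, for each $I$, a vector $f_I(z)\in\mathbb F^k$ and a member of $\mathcal C_{\{i,j\}}$ for each pair $\{i,j\}\subset I$.

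There is one constraint for each point $z$ and direction $i\in[2r]$. It checks two conditions.

1. For every $I$, the vector $f_I(z)$ is valid at $z_I$, and all polynomials assigned to $z$ for $I$ take the value $f_I(z)$ at $z$.
2. For every $I\ni i$ and $j\in I\setminus\{i\}$, the point $z$ and its line in direction $i$ assign the same polynomial to $(I,\{i,j\})$.

Give each line a home on that line. Give the point $z$ and its constraints the home $z$. Then $\Psi$ is local. Since $4^r\le q$, the value of a variable has $q^{O(1)}$ bits, and each constraint has a circuit of size $q^{O(1)}$, with the numbers $\mathrm{Adj}(z_I)$ hard-wired.

**Lemma 4.5.** *If $G$ is 3-colorable, then $\Psi$ is satisfiable. Otherwise, every assignment violates more than a quarter of the constraints.*

*Proof.* If $g$ is valid everywhere, use the values and restrictions of $z\mapsto g(z_I)$ for every $I$.

Conversely, suppose at most a quarter of the constraints fail. By Markov's inequality, at least half of the points satisfy at least $r$ of their $2r$ constraints. So for some $I$, at least a $4^{-r}/2$ fraction of the points satisfy the constraints in all directions of $I$. The same holds within some $I$-face. In that face, Lemma 4.4 gives a proof that is valid on density $2^{-O(r^{13})}>\tau$. Now apply Lemma 4.2. ∎

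### 4.4 Proof of Theorem 4.1

We transform $\Psi$ in three steps. In each step, a new object inherits the home of the variable or constraint it is created for. Each old object gives rise to $q^{O(1)}$ new ones, and incident new objects come from equal or incident old objects. Thus locality is preserved.

**Boolean variables.** Pad all values to a common length. Encode them with an explicit binary linear code of constant rate and constant relative distance $\xi_0$. For each constraint, apply Fact 2.1 with $\xi=\xi_0/4$ to the circuit that accepts the encodings of its satisfying pairs. Repeat clauses so that the resulting formulas have equal sizes up to a factor of $2$.

Completeness is clear. For soundness, decode each string to a nearest codeword. If a decoded pair violates its constraint, then the pair of strings has relative distance at least $\xi_0/4$ from all accepted inputs. So a constant fraction of all clauses fail. After applying Fact 2.2, we have Boolean constraints of arity at most $3$, bounded occurrences, perfect completeness, and a constant gap.

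**Sets of bounded size.** Create an element for each variable $v$ and each constraint $c$. For each $c$, also create elements $(c,v,0)$ and $(c,v,1)$ for its variables $v$. The sets are:

- $\{v\}\cup\{(c,v,s):c\ni v\}$, for each $v$ and each $s\in\{0,1\}$;
- $\{c\}\cup\{(c,v,1-s_v):v\in c\}$, for each $c$ and each assignment $(s_v)$ satisfying it.

A satisfying assignment gives an exact cover. Conversely, if a packing covers the element $c$ and the elements of its variables, then the values it selects satisfy $c$.

**Triples.** Replace every element by three twins, so that each set $\{e_i:i\in\mathbb Z_m\}$ has size divisible by $3$. Replace this set by private elements $a_i,b_i$ for $i\in\mathbb Z_m$, and the triples
$$\{e_i,a_i,b_i\},\qquad\{a_{3j},a_{3j+1},a_{3j+2}\},\qquad\{b_{3j+1},b_{3j+2},b_{3j+3}\}.$$
A packing that covers all the private elements uses either all or none of the triples $\{e_i,a_i,b_i\}$. Both options are available, so exact covers are preserved.

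Given a packing, set $v=s$ if it uses all triples $\{e_i,a_i,b_i\}$ of the set for $(v,s)$. Set the other variables arbitrarily. A constraint can fail only if an element created for it or for one of its variables is uncovered. Each element is relevant to $O(1)$ constraints, and $|U|$ and $|\mathcal S|$ are linear in the number of constraints. This proves soundness. There are at least $q^{2r}$ constraints, so $|U|\ge q^{2r}$. ∎

## 5 Embedding the Set System into a Normed Space

We work in $X_d$ with
$$d=\left\lceil\frac{50\,r\log q}{\log r}\right\rceil=\Theta\!\left(\frac{\log N}{\log\log N}\right).$$
Note that $d^{O(d)}=\operatorname{poly}(N)$, $d\ge4r$, and $(2rq)^{O(\sqrt r)}=2^{o(d)}$.

### 5.1 Embedding the Hamming Graph

**Lemma 5.1.** *One can compute in polynomial time a map $\Pi:\mathbb F^{2r}\to\Lambda\cap2rB$ such that, for words $z,z'$ at Hamming distance $t$:*

1. $\|\Pi(z)-\Pi(z')\|\le2t$;
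2. $\|\Pi(z)-\Pi(z')\|>r^{1/8}$ *if $t\ge\sqrt r$.*

*Proof.* Choose $\xi_{i,a}\in\Lambda\cap B$ independently and uniformly, for $i\in[2r]$ and $a\in\mathbb F$. Put $\Pi(z)=\sum_i\xi_{i,z_i}$. Property 1 always holds.

The difference $\Pi(z)-\Pi(z')$ is a signed sum of $2t$ independent vectors. Add to each an independent uniform vector from $[-\zeta/2,\zeta/2)^d$. This moves the sum by at most $4r/d\le1$. Each summand is now uniform on a set containing $B/2$, so its density is at most $2^d/\operatorname{vol}(B)$. For $t\ge\sqrt r$, Fact 2.3 gives
$$\Pr\big[\|\Pi(z)-\Pi(z')\|\le r^{1/8}\big]\le\Big(2(r^{1/8}+1)\sqrt{e/(2t)}\Big)^d\le r^{-d/10}\le q^{-5r}.$$
There are at most $q^{4r}$ pairs, so the expected number violating Property 2 is below $1$.

Fix the $\xi_{i,a}$ one at a time by the method of conditional expectations. Each has $d^{O(d)}$ possible values. Each conditional probability is computed by at most $4r$ convolutions on a set of $d^{O(d)}$ grid points. ∎

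### 5.2 General Position

Form a graph $\mathcal G$ with a node for each element, a node for each triple, and a *root node* with home $z$ for each $z\in\mathbb F^{2r}$. Join each triple to its three elements and to the root node at its home. Join the root nodes along a spanning tree of the Hamming graph. The graph has $O(|U|)$ edges.

For a node $o$, let $\pi(o)$ be the image of its home under $\Pi$. Adjacent nodes satisfy $\|\pi(o)-\pi(o')\|\le C_1$ for an absolute constant $C_1$. Call two nodes *near* if $\|\pi(o)-\pi(o')\|\le2C_1+9$. By Lemma 5.1, near nodes have homes at Hamming distance below $\sqrt r$. So each node is near at most $(2rq)^{\sqrt r}q^{O(1)}=2^{o(d)}$ others.

**Lemma 5.2.** *There is an absolute constant $c\in(0,1]$ with the following property. Given a subspace $E$ of dimension at most $8$, one can compute in polynomial time points $w_o\in\Lambda$ with $\|w_o-\pi(o)\|\le1$ such that*
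$$\operatorname{dist}\Big(\sum_ia_iw_{o_i},\,E\Big)\ge c\max_i|a_i|$$
*for any at most four distinct, pairwise near nodes $o_i$, and any reals $a_i$ with $\sum_ia_i=0$.*

*Proof.* Compute a maximal $1/4$-separated set $Y\subseteq\Lambda\cap B$. The balls of radius $1/3$ around $Y$ cover $B/2$, so $|Y|\ge(3/2)^d$.

An affine subspace of dimension at most $10$ passes within $1/12$ of only $O(1)$ points of any translate of $Y$. Indeed, the corresponding nearest points in the subspace are $1/12$-separated and have diameter at most $3$, so a volume bound applies within the subspace.

Process the nodes in order. Choose $w_o\in\pi(o)+Y$ at distance more than $1/12$ from $\operatorname{aff}(w_{o_1},w_{o_2},w_{o_3})+E$, for all earlier nodes $o_1,o_2,o_3$ near $o$, not necessarily distinct. Only $2^{o(d)}$ candidates are excluded, so a choice exists.

Now list the given nodes as $o_1,\dots,o_j$ in processing order, and let $\Delta$ be the distance in the statement. Since the coefficients sum to zero, the choice of $w_{o_j}$ gives $|a_j|\le12\Delta$. Replacing $w_{o_j}$ by $w_{o_1}$ therefore changes the sum by $O(\Delta)$. Repeating this at most twice more gives $|a_i|=O(\Delta)$ for every $i\ge2$, and hence also for $i=1$. ∎

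### 5.3 Drawing the Cables

Take the gadget of Theorem 3.1 with $L=17+32(C_1+3)/c$. Apply Lemma 5.2 with $E$ the span of its eight endpoints. Fix the integer $K=\lceil\max(C_0L,32/c)\rceil$. Both $L$ and $K$ are absolute constants.

For each triple $S$, place a copy of the gadget translated by $Kw_S$. Draw the edge from $S$ to its $i$th neighbor $o$ as the $i$th needle, followed by a straight *wire* from the port $Kw_S+p_i$ to $Kw_o$. Draw an edge between root nodes $o,o'$ as the segment $[Kw_o,Kw_{o'}]$.

For $u\in U$, the *cable* $\Gamma_u$ is the union of the drawn edges at $u$. The root cable $\Gamma_*$ is the union of the drawn edges at root nodes. Every cable is connected. Their union $\Gamma$ has length $\ell(\Gamma)\le C_2|U|$ for an absolute constant $C_2$. It consists of $O(|U|)$ segments, whose endpoints lie in $\Lambda$ and have norm $O(r)$.

**Lemma 5.3.** *The copies of the gadget are pairwise disjoint. If $y\in\Gamma_u$ and $y'\in\Gamma_{u'}$ satisfy $u\ne u'$ and $\|y-y'\|<16$, then $y$ and $y'$ lie on the needles belonging to $u$ and $u'$ in a single gadget.*

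*Proof.* If the gadgets of two triples $S,S'$ met, then $S,S'$ would be near and $w_S-w_{S'}\in E$. This contradicts Lemma 5.2.

Every point drawn for an edge $oo'$ has the form
$$K\big((1-s)w_o+sw_{o'}\big)+e,\qquad s\in[0,1],\quad e\in E,\quad\|e\|\le K.$$
If $o$ is a triple, then $s=0$ on the needle, and $s$ parametrizes the wire. Write $y$ and $y'$ in this form. The two convex combinations are within $2+16/K\le3$ of each other, so all endpoints of the two edges are pairwise near.

If the edges have no common endpoint, Lemma 5.2 gives $\|y-y'\|\ge cK/2\ge16$, a contradiction. So they share an endpoint. It is a triple $S$, because the cables differ. Measure the parameters $s,s'$ from $S$. Lemma 5.2 gives $s,s'<16/(cK)$.

Wires have length at most $(C_1+3)K$. Suppose $y$ lies on its wire. Then it is within $16(C_1+3)/c$ of its port, while $y'$ is within the same distance of its own needle. This puts a port at distance less than $L$ from another needle, contradicting (G3). The same argument applies to $y'$. ∎

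In particular, by (G2), distinct cables are at distance at least $1$.

## 6 APX-hardness of CST and DST

Merge any collinear segments of $\Gamma$ that intersect. Divide each segment into equal pieces of length at most $\lambda$, where $\lambda=1/\operatorname{poly}(N)$ is fixed in Lemma 6.2. The terminals $P$ are the endpoints of these pieces.

For DST, fix in each gadget a tree of length $\theta$ that meets its four needles at vertices of the tree. The facilities are the vertices of these trees and the intersection points of segments of $\Gamma$. Define the computable threshold
$$\Theta=\ell(\Gamma)+\theta|U|/3\le(C_2+1)|U|.$$

### 6.1 Completeness

Suppose $(U,\mathcal S)$ has an exact cover. Take $\Gamma$ together with the gadget trees of the $|U|/3$ chosen triples. This network is connected, contains $P$, and has all its vertices among the terminals and facilities. Hence both CST and DST have a solution of length at most $\Theta$.

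### 6.2 Soundness

Suppose every packing misses at least $\delta_0|U|$ elements. We first bound the cost of joining the cables.

**Lemma 6.1.** *Let the sets $A_j\subseteq U\cup\{*\}$, each of size at least $2$, form a connected hypergraph on $U\cup\{*\}$. Let $T_j$ be a tree that meets $\Gamma_u$ for all $u\in A_j$. Then the trees $T_j$ have total length at least $\theta|U|/3+\gamma\delta_0|U|$.*

*Proof.* Fix $j$, let $k=|A_j|$, and choose $y_u\in T_j\cap\Gamma_u$ for each $u\in A_j$. Group together the points that lie on their cables' needles in the same gadget, and leave the others as singletons. Each group has at most four points. By Lemma 5.3, different groups are at distance at least $16$.

If there are several groups, take an open ball of radius $8$ around one point of each. These balls are disjoint, and each contains length at least $8$ of $T_j$. So $T_j$ has length at least $2k$. If there is one group and $k\le3$, then (G2) applies. In both cases the length is at least $(1+\gamma)(k-1)$.

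In the remaining case, $T_j$ meets all four needles of some triple $S$, and $A_j=S\cup\{*\}$. Call such a tree *full*. Its length is at least $\theta$, and also at least $2(1+\gamma)$ by (G2).

Take a maximal collection of full trees with pairwise disjoint triples, say $m$ of them. Their hyperedges leave $|U|-3m+1$ components. Add the other hyperedges one at a time. By maximality, another full tree reduces the number of components by at most $2$. So every remaining tree pays at least $1+\gamma$ for each component it removes. Since $\theta\le3$, the total length is at least
$$\theta m+(1+\gamma)(|U|-3m)\ge\theta|U|/3+\gamma(|U|-3m).$$
Finally, $|U|-3m\ge\delta_0|U|$. ∎

**Lemma 6.2.** *For a suitable $\lambda=1/\operatorname{poly}(N)$, every tree in $X_d$ containing $P$ has length at least $\Theta+\gamma\delta_0|U|-1$.*

*Proof.* Let $\Gamma$ have $M$ segments, and let $R=\operatorname{poly}(N)$ be sufficiently large. We may assume that the given tree $T$ has length at most $R$. We regard $T$ as an abstract metric tree mapped into $X_d$. Let $\rho<1/R$ be a radius, fixed at the end. We count separately the length of $T$ inside and outside the closed $\rho$-neighborhood of $\Gamma$.

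**Inside.** After scaling by $1/\zeta$, all segment endpoints are integer vectors of polynomial magnitude. Two independent integer vectors have Gram determinant at least $1$. Hence nonparallel segments make a Euclidean angle of at least $1/\operatorname{poly}(N)$, and distinct parallel segments are at least $1/\operatorname{poly}(N)$ apart. Therefore the points of one segment within $3\rho$ of another form an interval of length at most $R\rho$.

Remove all these intervals, and shorten each remaining piece by $2\rho$ at both ends. We are left with at most $M^2$ segments $\sigma$. Their closed $\rho$-neighborhoods are disjoint, and their total length is at least $\ell(\Gamma)-M^2(R+4)\rho$.

Let $T_\sigma$ be the part of $T$ within distance $\rho$ of $\sigma$. A component of $T_\sigma$ that contains a terminal of $\sigma$ has length at least $\rho$, since $T$ also reaches other cables. So there are at most $R/\rho$ such components.

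Take a functional $f$ of norm $1$ that is isometric on $\sigma$. It maps these components to intervals of total length at most $\ell(T_\sigma)$ that cover $f(P\cap\sigma)$. The intervals leave at most $R/\rho+1$ gaps in $f(\sigma)$, each of length at most $\lambda$. Thus
$$\ell(T_\sigma)\ge\ell(\sigma)-\lambda(R/\rho+1).$$

**Outside.** The closed $\rho$-neighborhoods of the cables are pairwise disjoint. Subdivide $T$ where it enters and leaves them, and contract each neighborhood to one node. In the resulting connected graph, take a minimal subtree containing all $|U|+1$ contracted nodes. Cut it at these nodes into pieces $T_j$, and let $A_j$ be the set of contracted nodes on $T_j$.

The sets $A_j$ form a connected hypergraph with $|A_j|\ge2$ and $\sum_j(|A_j|-1)=|U|$. Hence $\sum_j|A_j|\le2|U|$. Extending all pieces to meet their cables costs at most $2|U|\rho$. By Lemma 6.1, the outside length is at least
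$$\theta|U|/3+\gamma\delta_0|U|-2|U|\rho.$$

Adding the two estimates gives $\Theta+\gamma\delta_0|U|$, up to an error of at most
$$M^2(R+4)\rho+2|U|\rho+M^2\lambda(R/\rho+1).$$
Choose first $\rho$ and then $\lambda$, both inverse polynomial, so that this error is at most $1$. ∎

*Proof of Theorem 1.1.* The construction takes deterministic polynomial time. If $G$ is 3-colorable, both optima are at most $\Theta$. Otherwise, both are at least
$$\Theta+\gamma\delta_0|U|-1\ge\Big(1+\frac{\gamma\delta_0}{2(C_2+1)}\Big)\Theta.$$
Undoing the replacement of the norm in Section 2 loses a factor $1+o(1)$. So we may take $\varepsilon_0=\gamma\delta_0/(4(C_2+1))$, which does not depend on the family of norms. Since $n\ge|U|\ge q^{2r}\ge N$, we have $d=O(\log n/\log\log n)$. ∎

## 7 Optimality of the Dimension

*Proof of Proposition 1.2.* Chan, Hu, and Jiang [CHJ18, Theorem 1.1] give a randomized $(1+\varepsilon)$-approximation for Steiner forest with $n$ terminal pairs in metrics of doubling dimension $k$. Its running time is
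$$n^{2^{O(k)}}\exp\!\big(\sqrt{\log n}\,(k/\varepsilon)^{O(k)}\big).$$
Subsets of $X_d$ have $k=O(d)$. If $d=o(\log n/\log\log n)$, then $d\log d=o(\log n)$, so the running time is $2^{n^{o(1)}}$. This handles DST.

For CST, let $\Delta$ be the diameter of the terminals. Some optimal tree has fewer than $n$ Steiner points, all within $n\Delta$ of a fixed terminal. Rounding them to a grid with cells of diameter at most $\varepsilon\Delta/(4n)$ adds at most $\varepsilon\Delta\le\varepsilon\cdot\mathrm{OPT}$. It therefore suffices to run the same algorithm with $(nd/\varepsilon)^{O(d)}=2^{n^{o(1)}}$ facilities, and to rescale $\varepsilon$. ∎

Thus NP-hardness of a constant gap in dimension $o(\log n/\log\log n)$, in any family of norms, would give randomized $2^{N^{o(1)}}$-time algorithms for all of NP.

*Proof of Corollary 1.3.* We pad the instance, as in [Bar26]. Adding terminals on $\Gamma$ affects neither completeness nor soundness. Given $\delta>0$, add terminals until $n=\lceil2^{N^\delta}\rceil$. Then
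$$d=O\!\left(\frac{\log N}{\log\log N}\right)=O\!\left(\frac1\delta\cdot\frac{\log\log n}{\log\log\log n}\right).$$
The assumed PTAS decides 3-colorability in time $2^{O(N^\delta)}$. Since $\delta$ is arbitrary, $\mathsf{NP}\subseteq\mathsf{SUBEXP}$. The randomized case is identical. ∎
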